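\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\bf Kurtosis transition and spectral asymmetry of integrable turbulence in the Gerdjikov-Ivanov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the long-time kurtosis and mean wavenumber of the Gerdjikov-Ivanov (GI) equation when the initial field is a plane wave of wavenumber $\nu$ carrying Gaussian noise of intensity $\mu$ and correlation length $L_c$. First, it is proved for all values of the parameters that the time averages of both quantities have deterministic limits as the period tends to infinity. An exact formula expresses these limits through the Lyapunov exponent and the rotation number of the initial spectral problem. No soliton gas or random phase hypothesis is made. Next, the formula is evaluated for weak, strong and slowly varying noise. For $\nu=0$ the kurtosis is asymptotic to $4-2(1+\mu^2)^{-2}$ and the wave-action spectrum is shifted to positive wavenumbers, which quantifies the trends seen in recent simulations. Finally, a transition is found. For weak noise the kurtosis has the Rayleigh value $2$ only when $\nu\le0$. In the rest of the unstable range, $0<\nu<1/2$, it equals $2-4\nu^2$, so that modulation instability produces non-Rayleigh statistics.
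\end{abstract}

\section{Introduction}

Random waves governed by an integrable equation can reach a statistically steady state although they retain infinitely many conserved quantities. Zakharov called this regime integrable turbulence \cite{Z}. The usual indicator of rogue waves in such a state is the kurtosis $\kappa=\langle|u|^4\rangle/\langle|u|^2\rangle^2$. It equals $2$ for the Rayleigh law, and larger values signal heavier tails.

Most of what is known concerns the focusing nonlinear Schr\"odinger (NLS) equation. Agafontsev and Zakharov found numerically that the modulation instability (MI) of a plane wave ends in Rayleigh statistics \cite{AZ}. Soto-Crespo et al. observed that stronger noise raises the tails \cite{SDA}, and Gelash et al. reproduced the final state of MI with a bound-state soliton gas \cite{G}. El and Tovbis developed the spectral theory of such gases \cite{ET}, and Tovbis and Wang computed their average fluxes \cite{TW}. On this basis Congy et al. derived the doubling of the initial kurtosis for weak or slowly varying noise \cite{C}, and Congy and El obtained the intensity distribution \cite{CE}. Both derivations assume that the field resolves into a soliton gas.

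Equations with derivative nonlinearity have been examined by simulation. Zhong, Weng and Yan found Rayleigh statistics and an asymmetric spectrum for one unstable plane wave of the derivative NLS (DNLS) equation \cite{ZWY}. Peng, Lan and Tian \cite{PLT} treated the GI equation
\begin{equation}\label{GI}
iu_t+u_{xx}-iu^2u_x^*+\tfrac12|u|^4u=0
\end{equation}
with initial field $1+\mu f(x)$, where $f$ is Gaussian noise of correlation length $L_c$. They reported that the tail of the intensity distribution rises with $\mu$ and depends little on $L_c$, and that the wave-action spectrum stays asymmetric.

These observations leave two questions open. Can the steady statistics be derived from Eq.~\eqref{GI} itself, at finite noise? And does MI always lead to the Rayleigh value? We answer both for the initial field $e^{i\nu x}(1+\mu f)$, taking time averages first and the limit of large period second. The case $\nu=0$ is that of \cite{PLT}. Our results are the following.
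\begin{enumerate}
\item For every $\mu>0$, $L_c>0$ and $\nu\in\R$, the kurtosis and the mean wavenumber have deterministic limits, given by an exact formula in terms of the initial field (Theorem \ref{T1} and Corollary \ref{C1}).
\item For $\nu=0$ and small $\delta=\mu L_c^{-1}(1+\mu^2)^{-3/2}$, with $L_c$ bounded below,
\[
\kappa\sim4-\frac{2}{(1+\mu^2)^2},\qquad
\bar k\sim\frac{1+4\mu^2+2\mu^4}{2(1+\mu^2)}\ge\frac12 .
\]
This covers $\mu\to0$, $\mu\to\infty$ and $L_c\to\infty$. The first formula is the GI counterpart of the doubling law of \cite{C}, obtained here without a resolution hypothesis.
\item As $\mu\to0$, the kurtosis tends to $2$ for $\nu\le0$, to $2-4\nu^2$ for $0\le\nu\le1/2$, and to $1$ for $\nu\ge1/2$ (Theorem \ref{T2}). The plane wave used in \cite{PLT} is therefore a critical one. For the NLS equation, Galilean invariance excludes such a transition.
\end{enumerate}

Section 2 relates the fourth moment of a periodic solution to the growth rates and rotation numbers of its Lax pair. Section 3 applies these relations to random initial fields, and Section 4 concludes. The estimates at large spectral parameter are proved in the Appendix.

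\section{Periodic solutions and corresponding spectral characteristics of the GI equation}

In this section everything is deterministic. We derive relations that hold for each period and that survive when the period tends to infinity.

\subsection{The Lax pair and long-time averages}

Put $\rho=|u|^2$ and $j=\im(u^*u_x)$. Eq.~\eqref{GI} is the compatibility condition of $\psi_x=U\psi$ and $\psi_t=V\psi$, where
\begin{equation}\label{lax}
\begin{aligned}
U&=-i\big(\lambda^2-\tfrac12\rho\big)\sigma_3+\lambda Q,\qquad
Q=\begin{pmatrix}0&u\\-u^*&0\end{pmatrix},\\
V&=-i\big(2\lambda^4-\rho\lambda^2+j-\tfrac14\rho^2\big)\sigma_3+2\lambda^3Q+i\lambda\sigma_3Q_x .
\end{aligned}
\end{equation}
The coefficient of each power of $\lambda$ is anti-Hermitian. Changing the sign of $\lambda$ is a conjugation by $\sigma_3$, so we use the variable $z=\lambda^2=\xi+i\eta$. The symbols $\nabla$ and $\Delta$ refer to the $z$-plane, and $A_R=\{R\le|z|\le2R\}$. For an $L$-periodic solution the spatial means of $\rho$ and of $j-\rho^2/2$ are conserved. The second is denoted by $\Pi$.

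We call a smooth periodic solution \emph{regular} if each $\partial_x^nu$, $n\ge0$, is bounded for all time. Smooth data with $\int_0^L\rho\,dx\in2\pi\mathbb Q$ give regular solutions. Indeed, the gauge $q=ue^{-i\theta}$, with $\theta_x=\rho$ and $\theta_t=\rho^2/2-2j$, then leads to a periodic solution of $iq_t+q_{xx}+i(|q|^2q)_x=0$. Bahouri and Perelman proved that every periodic $H^1$ solution of this equation is global and bounded in $H^1$ \cite[Theorem 1]{BP}. The higher conservation laws then bound the higher norms in the usual way (see \cite{GLV} for their form).

Write $\langle F\rangle$ for the limit of $(TL)^{-1}\int_0^T\!\int_0^LF\,dx\,dt$ along a sequence $T\to\infty$. The translates of a regular solution form a precompact set in $C^\infty$. Hence every sequence has a subsequence along which all the averages below exist. We fix any such subsequence.

\subsection{Growth rates and rotation numbers}

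Let $M$ be the monodromy matrix. Its trace is a conserved entire function of $z$. Off the spectrum $\{\tr M\in[-2,2]\}$, which has zero area, let $\psi$ be the common Floquet solution of \eqref{lax} that grows with $x$, and set
\[
h(z)=\langle\partial_x\log|\psi|\rangle,\qquad H(z)=\langle\partial_t\log|\psi|\rangle .
\]
These are the imaginary parts of the quasi-momentum and quasi-energy of finite-gap averaging \cite{K}.

For $z=\xi\le0$ both $U$ and $V$ lie in $su(1,1)$, so they preserve the cone $|\psi_1|\ge|\psi_2|$. Following Johnson and Moser \cite{JM}, we take a nonzero solution in this cone and define the rotation numbers
\[
p(\xi)=-\langle\partial_x\arg\psi_1\rangle,\qquad\omega(\xi)=-\langle\partial_t\arg\psi_1\rangle .
\]
The increments of $\arg\psi_1$ over an interval, for two solutions in the cone, differ by at most $\pi$. This gives the following rule.
\begin{itemize}
\item[(R)] Up to an error $\pi/\ell$, a rotation number is the average rate of rotation over intervals of length $\ell$, the solution being restarted from $(1,0)$ on each interval.
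\end{itemize}
In particular $p$ and $\omega$ are continuous. At $z=0$ the Lax pair is diagonal and $\omega(0)=\langle j-\rho^2/4\rangle$. Consequently
\begin{equation}\label{key}
\langle\rho^2\rangle=4\big(\omega(0)-\Pi\big),\qquad\langle j\rangle=\Pi+\tfrac12\langle\rho^2\rangle .
\end{equation}
The functions $h$ and $p$ are fixed by the initial data. Our task is to recover $H$ and $\omega$ from them.

\begin{lemma}\label{L1}
Let $u$ be regular and put $K=1+\langle|u|^3\rangle$. The functions $h$ and $H$ are even in $\eta$. The functions $h$ and $|H-ch|$, $c\in\R$, extend to subharmonic functions on $\C$. Moreover,
\begin{gather}
h+|H|\le CK|\im\lambda|(1+|\lambda|)^3,\label{bound}\\
\int H\,(h\Delta\varphi+2\nabla h\cdot\nabla\varphi)=0\qquad\text{for all }\varphi\in C_c^\infty(\C).\label{weak}
\end{gather}
Regard $dp$ and $d\omega$ as measures on $\C$ carried by $(-\infty,0]$. For every smooth real function $c(z)$,
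\begin{equation}\label{kato}
2|dp|\le\Delta h,\qquad 2|d\omega-c\,dp|\le\Delta|H-ch|+2|\nabla c||\nabla h|+h|\Delta c| .
\end{equation}
\end{lemma}

\begin{proof}
Evenness follows from the symmetry $(\lambda,\psi_1,\psi_2)\mapsto(\lambda^*,\psi_2^*,-\psi_1^*)$. With $n=\psi/|\psi|$ we have $H=\langle\re\,n^\dagger Vn\rangle$. Only the imaginary parts of the powers of $\lambda$ contribute. The term containing $u_x$ is integrated by parts, using $|\partial_x(n_1^*n_2)|\le C(|z|+\rho)$. This proves \eqref{bound} for $H$, and $h$ is treated in the same way.

Let $\Sigma$ be the Riemann surface of $\sqrt{(\tr M)^2-4}$, with double points separated. Define $h$ and $H$ on both sheets by using the corresponding Floquet solution. Near a point with $\tr M\ne\pm2$ and $z\neq0$, choose the two solutions $\psi^\pm$ holomorphic in $z$ and with Wronskian $1$. Since $M$ is bounded and its eigenvalues are distinct, $1\le|\psi^+||\psi^-|\le C$ for all $x,t$. The functions $T^{-1}\log|\psi^\pm(0,T)|$ are subharmonic and uniformly bounded. Their limits therefore satisfy the sub-mean inequality and add up to zero, so both are harmonic. The excluded points are removable by \eqref{bound}.

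Thus $H$, and likewise $h$, is harmonic on $\Sigma$ and changes sign when the sheets are exchanged. This gives the subharmonicity. It also gives \eqref{weak}, which is half of the identity $\int_\Sigma H\Delta(h\varphi)=0$.

Now let $\xi<0$. Inside a band ($|\tr M|<2$), one Floquet solution satisfies $\sup|\psi_2/\psi_1|<1$. For this solution $i\langle\partial_x\log\psi_1\rangle$ and $i\langle\partial_t\log\psi_1\rangle$ are holomorphic near $\xi$. They equal $p$ and $\omega$ on the axis, and their imaginary parts are $h$ and $H$. Hence
\[
|p'|=|\partial_\eta h|,\qquad|\omega'-cp'|=|\partial_\eta(H-ch)| .
\]
Inside a gap both Floquet solutions have $|\psi_1|=|\psi_2|$. The two holomorphic functions $i\langle\partial_t\log\psi_1^\pm\rangle$ have opposite imaginary parts, so their sum is constant. Each has real part $\omega$ on the axis. Thus $\omega$ is constant in the gap, and so is $p$.

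Finally, $F=H-ch$ satisfies $\Delta F=-2\nabla c\cdot\nabla h-h\Delta c$ on $\Sigma$. By Kato's inequality $\Delta|F|+|\Delta F|$ is a positive measure, and its line density on a band is $2|\partial_\eta F|$. The same holds for $h$. The band edges are isolated and $p,\omega$ are continuous, so \eqref{kato} follows.
\end{proof}

A family of regular solutions, with arbitrary periods, is called \emph{controlled} if for each $n$ and $s$ the spatial means of $|\partial_x^nu(x,0)|^s$ are uniformly bounded. No uniform bound on the maximum of the data is required, which allows Gaussian noise. The next lemma is proved in the Appendix.

\begin{lemma}\label{L2}
For a controlled family there are constants $C$ and $R_0$, depending on finitely many of these bounds, such that $\langle\rho^2\rangle\le C$ and, for $R\ge R_0$,
\begin{equation}\label{far}
\int_{A_R}\big(H-4\xi|\eta|\big)^2\le C,\qquad|\omega(-R)-2R^2|\le\frac CR .
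\end{equation}
There is also a real Laurent polynomial $P(z)=z+O(1/z)$, whose coefficients are the spatial means of fixed differential polynomials of $u(x,0)$, such that
\begin{equation}\label{farh}
\int_{A_R}\big|h-|\im P|\big|\le CR^{-3}.
\end{equation}
\end{lemma}

\subsection{The limit of large period}

By a \emph{state} we mean a quadruple $(h,p,H,\omega)$ with the following properties: $h\ge0$; $h$ and all $|H-ch|$ are subharmonic after modification on a null set; $p$ and $\omega$ are continuous; and \eqref{bound}, \eqref{weak}, \eqref{far} hold, together with \eqref{kato} for constant $c$. A controlled family gives states with uniform constants.

We use standard facts on locally bounded subharmonic functions \cite{La}. A uniformly bounded family of them is precompact in $L^1_{\rm loc}$ and bounded in $W^{1,2}_{\rm loc}$. They are quasi-continuous. Their Riesz measures do not charge polar sets, and give mass $O(1/|\log r|)$ to discs of small radius $r$. Sobolev functions are always taken in their quasi-continuous version.

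\begin{lemma}\label{L3}
Consider states with uniform constants such that $h_n\to h$ in $L^1_{\rm loc}$, where $h>0$ almost everywhere. Along a subsequence $H_n$ converges almost everywhere, and $p_n,\omega_n$ converge locally uniformly on $(-\infty,0]$. The limit is a state.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{polar}
4hH=|H+h|^2-|H-h|^2 .
\end{equation}
Hence $h_nH_n$, and with it $H_n$, converges almost everywhere along a subsequence. By \eqref{kato} and the bound on the mass of small discs, $p_n$ and $\omega_n$ are equicontinuous; this is the argument of Craig and Simon \cite{CS}. They are locally bounded by \eqref{far} and because $p_n(0)=-\langle\rho\rangle/2$ is bounded for the states that we use. Since $\nabla h_n\to\nabla h$ weakly in $L^2_{\rm loc}$, all the defining properties pass to the limit.
\end{proof}

The function $H$ can jump across the spectrum. This happens for an unstable plane wave, where the jump measures the growth rate of MI. Positivity of $h$ excludes jumps and makes $H$ unique. For $H\in W^{1,2}_{\rm loc}$, Eq.~\eqref{weak} reads
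\begin{equation}\label{div}
\operatorname{div}(h\nabla H-H\nabla h)=0 .
\end{equation}
This equation plays the role of the soliton gas dispersion relations of \cite{ET}.

\begin{lemma}\label{L4}
Let $(h,p,H,\omega)$ be a state.
\begin{enumerate}
\item[(i)] Suppose that $h>0$ at every point off $[0,\infty)$. Then $H\in W^{1,2}_{\rm loc}(\C)$, with bounds depending only on the constants of the state. Moreover $H$ vanishes on $[0,\infty)$, and $d\omega=(H/h)\,dp$.
\item[(ii)] Suppose that $h>0$ at every point off a finite union $Z$ of closed segments and rays. Then \eqref{div} has at most one locally bounded $W^{1,2}_{\rm loc}$ solution which has zero trace on $Z$ and satisfies the first bound in \eqref{far}.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) put $Z=[0,\infty)$. Let $\chi\ge0$ be Lipschitz, with compact support disjoint from $Z$. By quasi-continuity, $h$ is continuous on this support outside an open set of arbitrarily small capacity, and is therefore bounded below there. Using capacitary potentials we obtain $0\le\theta_n\le1$, with $\theta_n\to1$ in $W^{1,2}_{\rm loc}$, such that $h\ge\varepsilon_n>0$ wherever $\chi\theta_n\ne0$.

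Let $D$ be a locally bounded $W^{1,2}_{\rm loc}$ solution of \eqref{div}. Testing the equation with $\chi\theta_nD/h$ gives
\begin{equation}\label{energy}
\int\nabla D\cdot\nabla(\chi\theta_nD)=-\int\chi\theta_n\frac{D^2}{h}\,\Delta h\le0 .
\end{equation}

For (ii), let $D$ be the difference of two solutions. Letting $n\to\infty$ gives $\int\nabla D\cdot\nabla(\chi D)\le0$. Because $D$ has zero trace on $Z$, Hardy's inequality extends this to cutoffs whose support meets $Z$. Replacing $\chi$ by $\chi^2$, we obtain
\[
\int\chi^2|\nabla D|^2\le4\int D^2|\nabla\chi|^2 .
\]
If $\chi$ falls from $1$ to $0$ across $A_R$, the right side is $O(R^{-2})$. Hence $D$ is constant, and the constant is zero by \eqref{far}.

For (i), $hH\in W^{1,2}_{\rm loc}$ by \eqref{polar}, so $\chi\theta_nH\in W^{1,2}$. Its gradient has the same modulus as that of $\chi\theta_n|H|$, which is bounded in $L^2$. Thus $H\in W^{1,2}_{\rm loc}(\C\setminus Z)$ and $|\nabla H|=\big|\nabla|H|\big|$. By \eqref{bound}, $H$ tends to zero at $Z$, and the first assertions follow.

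Now apply \eqref{energy} to $D=H-ch$, and put $v=H/h$. The left side is unchanged when $D$ is replaced by $|D|$. Hence $|D|\,\Delta|D|=(D^2/h)\,\Delta h$ off $Z$, and \eqref{kato} yields
\[
2|d\omega-c\,dp|\le|v-c|\,\Delta h\qquad\text{on }\{\xi<0:\ v(\xi)\ne c\}.
\]
So $d\omega$ and $dp$ have densities with respect to $\Delta h$. Letting $c$ tend to $v(\xi)$ through rational values different from $v(\xi)$ gives $d\omega=v\,dp$.
\end{proof}

\section{Statistics of turbulence in the GI equation}

In this section we apply the preceding relations to a plane wave with random noise. Let $W$ be circular complex white noise of unit intensity, and put
\[
f=g*W,\qquad g(x)=\Big(\frac{2}{\sqrt\pi L_c}\Big)^{1/2}e^{-2x^2/L_c^2}.
\]
This is the Gaussian kernel of \cite{PLT}, and $\E|f|^2=1$. Let $f_L$ be obtained in the same way from the $L$-periodic extension of $W|_{[0,L)}$. The initial condition is
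\begin{equation}\label{data}
u(x,0)=\gamma_L\,e^{i\nu x}\big(1+\mu f_L(x)\big),\qquad\nu L\in2\pi\mathbb Z .
\end{equation}
Here $\gamma_L$ is any measurable factor with $|\gamma_L-1|\le e^{-L^2}$ that makes $\int_0^L\rho\,dx$ a rational multiple of $2\pi$. Its only purpose is to let us quote \cite{BP}. One may take $\gamma_L=1$ whenever the resulting solution is regular. The initial moments are
\[
m_2=\E|1+\mu f|^2=1+\mu^2,\qquad m_4=\E|1+\mu f|^4=1+4\mu^2+2\mu^4 .
\]

\subsection{Spectral characteristics of the random wave field}

Put $w=1+\mu f$. After the factor $e^{i\nu x\sigma_3/2}$ is removed, the spatial problem on the line has the stationary matrix
\begin{equation}\label{A}
A(w)=-i\Big(z+\frac\nu2-\frac{|w|^2}2\Big)\sigma_3+\lambda\begin{pmatrix}0&w\\-w^*&0\end{pmatrix}.
\end{equation}
Let $\Phi_f(x)$ be its fundamental matrix. From now on
\[
h(z)=\lim_{x\to\infty}x^{-1}\,\E\log\|\Phi_f(x)\|
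\]
is the Lyapunov exponent, which is subharmonic, and $p$ is the rotation number of the potential $e^{i\nu x}w$. Both are nonrandom. The functions belonging to \eqref{data} carry the subscript $L$.

For $\mu=\nu=0$ the exponent vanishes on the segment $[-i/2,i/2]$, which carries the eigenvalues of the Akhmediev breathers. Noise of any intensity removes this zero set.

\begin{lemma}\label{L5}
If $\mu>0$, then $h(z)>0$ for every $z\notin[0,\infty)$.
\end{lemma}

\begin{proof}
We use Ledrappier's theorem \cite{Le}, together with holonomies as in \cite{AV}. The theorem concerns a log-integrable matrix cocycle over an invertible measure-preserving map $\tau$. Assume that the cocycle is measurable with respect to a generating $\sigma$-algebra $\mathcal B\supset\tau^{-1}\mathcal B$, and that its extreme exponents coincide. Then every equivariant family of probability measures on projective space is $\mathcal B$-measurable.

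Suppose that $h(z)=0$. Let $\tau$ be the unit shift, and let $\mathfrak m_W$ be an equivariant family on $\C\mathbb P^1$ for $\Phi_f(1)$. Such a family exists by compactness. The term $i|w|^2\sigma_3/2$ is anti-Hermitian, so $\log\|\Phi_f(x)\|\le C|\int_0^x(1+|f|)|$. Therefore $\Phi_f$ grows at most exponentially, almost surely and in every moment.

Put $f^+=g*(1_{(0,\infty)}W)$. The moments of $f-f^+$ have Gaussian decay at $+\infty$. By Duhamel's formula,
\[
B(W)=\lim_{x\to+\infty}\Phi_{f^+}(x)^{-1}\Phi_f(x)
\]
exists and has integrable norm. The conjugate cocycle $B(\tau W)\Phi_f(1)B(W)^{-1}$ depends only on $W|_{(0,\infty)}$, because the factors $\Phi_f$ cancel. By Ledrappier's theorem, so does $B(W)\mathfrak m_W$.

Let $b$ be a complex step function of compact support. By the Cameron-Martin theorem, almost sure statements remain true at $W+b$. If $b$ is supported in $(-\infty,0)$, we obtain the case of the upper sign in
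\[
\mathfrak m_{W+b}=S_b^\pm\,\mathfrak m_W,\qquad S_b^\pm=\lim_{x\to\pm\infty}\Phi_{f+g*b}(x)^{-1}\Phi_f(x).
\]
Equivariance under $\tau$ removes the restriction on the support, and the lower sign follows by reversing $x$. Thus, almost surely, $(S_b^-)^{-1}S_b^+$ fixes $\mathfrak m_W$ for all $b$ with rational values and endpoints.

The stabilizer of $\mathfrak m_W$ is a closed subgroup of $SL(2,\C)$. Let $\mathfrak g$ be its real Lie algebra. Replacing $b$ by $sb$ and differentiating at $s=0$, we get
\[
\int_\R\Phi_f^{-1}A'[g*b]\,\Phi_f\,dx\in\mathfrak g,
\]
where $A'[c]$ is the derivative of \eqref{A} at $w(x)$ in the direction $c\in\C$. Take a real functional that annihilates $\mathfrak g$, and write its value on $\Phi_f^{-1}A'[c]\Phi_f$ as $\re(c^*F(x))$. Then $F$ is continuous, grows at most exponentially, and satisfies $g*F=0$. This says that the two-sided Laplace transform of $gF$ vanishes, so $F=0$. At $x=0$ we conclude that $A'[c]\in\mathfrak g$ for every $c$.

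Almost surely $w=w(0)$ satisfies $w\ne0$ and $|w|^2\ne-z$. The matrix $A'[iw]$ has eigenvectors $e_\pm=(w,\pm|w|)$ and eigenvalues $\pm i\lambda|w|$. Their real parts are nonzero because $\lambda\notin\R$. Hence $\mathfrak m_W$ is carried by the two lines $\C e_\pm$, and $\mathfrak g$ must preserve at least one of them. However,
\[
A'[w]\,e_\pm=|w|\,(i|w|\pm\lambda)\,e_\mp\ne0 .
\]
This is a contradiction.
\end{proof}

\begin{lemma}\label{L6}
As $L\to\infty$, the following limits hold in probability. The spatial means of $|\partial_x^nu(x,0)|^s$ and of phase-invariant differential polynomials tend to their expectations for $e^{i\nu x}w$. Furthermore, $p_L\to p$ pointwise and $h_L\to h$ in $L^1_{\rm loc}$.
\end{lemma}

\begin{proof}
On an interval of length at most $L-L^{2/3}$, we can couple $f_L$ with a copy of $f$ by using the same white noise on the concentric interval of length $L$. With probability tending to one, the two fields, any fixed number of their derivatives, and their transfer matrices then differ by at most $\exp(-cL^{4/3})$. An interval of length $L^{2/3}$ contributes $o(L)$ to each integral and to the logarithm of the norm. The ergodic theorem and rule (R) give the first two assertions.

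Fix $z\notin[0,\infty)$, and let $\Phi_L$ be the fundamental matrix of the periodic problem. The coupling and Oseledets' theorem give $\log\|M\|=hL+o(L)$. Let $s_\pm$ be the most contracted directions of $\Phi_L(\pm L)$, that is, of $M^{\pm1}$. The singular value decomposition shows that
\[
|\tr M|\ge\|M\|\sin\angle(s_+,s_-)-\|M\|^{-1}.
\]
Multiplying a unimodular matrix of norm $\Lambda$ on the left by a unimodular matrix $B$ moves its most contracted direction by $O(\|B\|^2\Lambda^{-2})$. Since $h(z)>0$, it follows that $s_\pm$ is exponentially close to the most contracted direction of $\Phi_L(\pm L/4)$, with probability tending to one.

Coupling on $[-L/4,L/4]$ now shows that $(s_+,s_-)$ converges in law to the pair of Oseledets directions. These are almost surely distinct. Hence $\log|\tr M|=hL+o(L)$, so $h_L(z)\to h(z)$. The bound $h_L\le|\eta|+|\lambda|L^{-1}\int_0^L|u(x,0)|\,dx$ and Fubini's theorem finish the proof.
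\end{proof}

\subsection{Kurtosis at arbitrary noise intensity and correlation length}

We can now determine the fourth moment for all values of the parameters.

\begin{theorem}\label{T1}
Let $\mu>0$, $L_c>0$ and $\nu\in\R$. There is exactly one locally bounded $H\in W^{1,2}_{\rm loc}(\C)$ which vanishes on $[0,\infty)$ and satisfies
\[
\operatorname{div}(h\nabla H-H\nabla h)=0,\qquad\limsup_{R\to\infty}\int_{A_R}\big(H-4\xi|\eta|\big)^2<\infty .
\]
Define $\kappa=\kappa(\mu,L_c,\nu)$ by
\begin{equation}\label{formula}
\kappa\,m_2^2=2m_4-4\nu m_2+4\lim_{R\to\infty}\Big(2R^2+\int_{-R}^0\frac Hh\,dp\Big).
\end{equation}
This limit exists, and the solution of \eqref{GI} with initial condition \eqref{data} satisfies
\[
\limsup_{T\to\infty}\Big|\frac1{TL}\int_0^T\!\!\int_0^L|u|^4\,dx\,dt-\kappa\,m_2^2\Big|\longrightarrow0
\]
in probability as $L\to\infty$.
\end{theorem}

\begin{proof}
Every sequence of periods has a subsequence along which the limits of Lemma \ref{L6} hold almost surely, for all integers $n,s$ and all rational $\xi$. Fix such a realization. The solutions then form a controlled family, and $\Pi_L\to\nu m_2-m_4/2$.

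For each $L$ choose any sequence of averaging times. By Lemmas \ref{L1}--\ref{L3}, a subsequence of the resulting states converges to a state $(h,p,H,\omega)$. Lemmas \ref{L4} and \ref{L5} show that $H$ is the unique solution of the stated problem and that $d\omega=(H/h)\,dp$. By \eqref{far}, $\omega(0)$ equals the limit in \eqref{formula}. This number depends on none of the choices made, so \eqref{key} proves the theorem.
\end{proof}

\subsection{Explicit laws and the transition to non-Rayleigh statistics}

Formula \eqref{formula} can be evaluated when the initial field varies little over one nonlinear length. The relevant parameter is $\delta=\mu L_c^{-1}m_2^{-3/2}$.

\begin{theorem}\label{T2}
Fix $\nu$, and let $\mu$ and $L_c$ vary with $L_c$ bounded below.
\begin{enumerate}
\item[(a)] If $\nu\le0$ and $\delta\to0$, then
\[
\kappa=4-\frac2{(1+\mu^2)^2}+o(1).
\]
\item[(b)] If $\mu\to0$, then
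\[
\kappa\longrightarrow\begin{cases}2,&\nu\le0,\\2-4\nu^2,&0\le\nu\le\frac12,\\1,&\nu\ge\frac12.\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The scaling $u\mapsto m_2^{-1/2}u(x/m_2,t/m_2^2)$ preserves \eqref{GI} and $\kappa$. After it, the mean intensity is $1$, the carrier is $\nu/m_2$, and the $n$th derivative of the noise has size $O(\delta)$ for each $n\ge1$. The states constructed in Theorem \ref{T1} therefore have uniform constants.

Pass to a subsequence along which the rescaled carrier converges, and call its limit $\nu$ again. We may also assume that the envelope converges in law, locally with all derivatives, to a random constant $w_0$. Put $\rho_0=|w_0|^2$, so that $\E\rho_0=1$. In case (a) we have $\nu\le0$, and $w_0$ is either $1$ or a nondegenerate complex Gaussian variable. In case (b) we have $w_0=1$.

\emph{Step 1: the limits of $h$ and $p$.} Put
\[
\xi_0=-\nu/2,\qquad a=\rho_0(\rho_0-2\nu)/4 .
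\]
The matrix $A(w_0)$ has eigenvalues $\pm i\sqrt{(z-\xi_0)^2+a}$. We claim that $h$ converges in $L^1_{\rm loc}$ to
\[
h_0(z)=\E\,\Big|\im\sqrt{(z-\xi_0)^2+a}\,\Big| .
\]
By subadditivity $h\le\ell^{-1}\E\log\|\Phi_f(\ell)\|$ for each $\ell$. Hence any subsequential limit $\hat h$ satisfies $\hat h\le h_0$. The function $h_0$ is harmonic in each of the four open quadrants with vertex $\xi_0$. So $h_0-\hat h$ is nonnegative and superharmonic there.

Apply \eqref{upper} of the Appendix to the plane waves $w_0e^{i\nu x}$ and take expectations. This gives $h_0\le|\im P|+C|z|^{-3}$, where $P$ is the limit of the polynomials in \eqref{farh}. Together with \eqref{farh}, it shows that $\int_{A_R}(h_0-\hat h)\to0$. On the other hand, a positive superharmonic function in a quadrant dominates a multiple of the Green function at infinity. The Green function is comparable there to $|\im(z-\xi_0)^{-2}|$, whose integral over $A_R$ does not tend to zero. Thus $\hat h=h_0$.

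By rule (R), $p$ tends to the mean rotation number $p_0$ of the plane waves. Lemma \ref{L3} provides a limiting state $(h_0,p_0,H_0,\omega_0)$. The uniform bounds of Lemma \ref{L4}(i) give $H_0\in W^{1,2}_{\rm loc}(\C)$. This is the property that distinguishes vanishing noise from no noise.

\emph{Step 2: $H_0$ vanishes on $Z=\{h_0=0\}$.} If $w_0$ is nondegenerate, then $Z=\R$. If $w_0=1$ and $\nu\le1/2$, then $Z$ is the union of $\R$ and the segment with endpoints $\xi_0\pm i\sqrt a$. If $w_0=1$ and $\nu>1/2$, then $Z$ is $\R$ with one interval of the negative axis removed.

Away from finitely many points, $h_0$ is smooth up to $Z$ from each side and has positive normal derivatives $d_+$ and $d_-$. Let $s$ and $n$ be the tangential and normal coordinates. Test \eqref{div} with $\chi(s)(1-|n|/\varepsilon)_+$ and let $\varepsilon\to0$. The term containing $h_0\nabla H_0$ tends to zero, because $h_0=O(\varepsilon)$ on the support. The other term gives $\int_Z\chi H_0\,(d_++d_-)\,ds=0$. So $H_0$ has zero trace on $Z$, and it is determined by Lemma \ref{L4}(ii).

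\emph{Step 3: the case $\nu\le1/2$.} Here $a\ge0$. The function $(\xi-\xi_0)|\eta|$ vanishes on the support of $\Delta h_0$, and $h_0$ vanishes on the support of its Laplacian. It therefore solves \eqref{div}, as does $h_0$. Using \eqref{farh} to check the condition at infinity, we obtain from uniqueness
\[
H_0=4\xi_0h_0+4(\xi-\xi_0)|\eta| .
\]
For $\xi\le0$ the coefficient $\xi+\nu/2-\rho_0/2$ in \eqref{A} is negative. This fixes the sense of rotation, and
\[
p_0(\xi)=\xi_0-\E\sqrt{(\xi-\xi_0)^2+a},\qquad p_0(0)=-\tfrac12 .
\]
On the axis, away from $\xi_0$, inequality \eqref{kato} becomes
\begin{equation}\label{line}
|d\omega_0-c\,dp_0|\le\big|\partial_\eta(H_0-ch_0)(\xi+i0)\big|\,d\xi\qquad\text{for all }c\in\R .
\end{equation}
Hence $\omega_0'=p_0'\,\partial_\eta H_0/\partial_\eta h_0$. Since $p_0'=-\sgn(\xi-\xi_0)\,\partial_\eta h_0$, we find
\[
\omega_0'=4\xi_0p_0'-4|\xi-\xi_0| .
\]
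Continuity at $\xi_0$ and the normalization \eqref{far} now give
\[
\omega_0(\xi)=4\xi_0p_0(\xi)-2(\xi-\xi_0)|\xi-\xi_0|-2\xi_0^2 .
\]
Thus $\omega_0(0)=\nu-\nu_+^2$, where $\nu_+=\max(\nu,0)$. Inserting this and $\Pi=\nu-\E\rho_0^2/2$ into \eqref{key}, we get
\[
\kappa\longrightarrow2\,\E\rho_0^2-4\nu_+^2 .
\]
Here $\E\rho_0^2$ is the limit of $m_4/m_2^2=2-m_2^{-2}$. As the subsequence was arbitrary, this proves (a) and the first two cases of (b).

\emph{Step 4: the case $\nu>1/2$.} The unperturbed plane wave is a regular solution with the same $h_0$ and $p_0$. Its spectrum is real, so its function $H$ is continuous, belongs to $W^{1,2}_{\rm loc}$, and vanishes on $Z$. By uniqueness it equals $H_0$. Inequality \eqref{line} determines $d\omega_0$ on the bands, and \eqref{kato} with a generic $c$ gives $d\omega_0=0$ in the gap. Hence $\omega_0$ is the rotation number of the plane wave, and $\kappa\to1$.
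\end{proof}

Part (a) shows that, to leading order, the kurtosis increases from $2$ to $4$ with $\mu$ and does not depend on $L_c$. These are the two trends seen in the tails in \cite{PLT}.

In part (b), the plane wave is modulationally unstable exactly when $\nu<1/2$. Its spectral segment crosses the real axis at $\xi_0=-\nu/2$. For $\nu>0$ this point lies on the half-line along which $\omega$ is integrated, and $p_0'$ changes sign there. This produces the term $-4\nu^2$. For $0<\nu<1/2$, any weak limit of the time-averaged intensity distributions has mean $1$, by uniform integrability, and second moment at most $2-4\nu^2$, by Fatou's lemma. It cannot be the exponential law, so the amplitude is not Rayleigh distributed.

\subsection{Wave action spectrum for the random wave field}

Let $u_k(t)$ be the Fourier coefficients of $u$, and let $S_k$ be the average of $|u_k(t)|^2$ over $[0,T]$. The mean wavenumber is $\sum_kkS_k/\sum_kS_k$. The initial noise spectrum is symmetric about $\nu$.

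\begin{corollary}\label{C1}
In the sense of Theorem \ref{T1}, the mean wavenumber converges to
\[
\bar k=\nu+\frac{\kappa m_2^2-m_4}{2m_2}.
\]
In the regime of Theorem \ref{T2}(a),
\[
\bar k-\nu=\frac{1+4\mu^2+2\mu^4}{2(1+\mu^2)}\,\big(1+o(1)\big).
\]
As $\mu\to0$, the shift $\bar k-\nu$ tends to $\frac12$ for $\nu\le0$, to $\frac12-2\nu^2$ for $0\le\nu\le\frac12$, and to $0$ for $\nu\ge\frac12$.
\end{corollary}

\begin{proof}
By Parseval's identity, the two sums are the space-time means of $j$ and $\rho$. Apply \eqref{key} and Theorems \ref{T1} and \ref{T2}.
\end{proof}

In these regimes the asymmetry observed in \cite{PLT} thus survives infinite time averaging, and it does not become small with the noise. The result also agrees with the simulation of \cite{ZWY}, whose DNLS carrier $-3$ corresponds to $\nu=-2$. Our formulas give $\kappa=2$, and mean wavenumber $\langle j-\rho^2\rangle=-7/2$ for the DNLS field. The values reported there are $2$ for the fourth moment and $7/2$ for the kinetic energy, which is minus the mean wavenumber.

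\section{Conclusion}

This paper has derived two steady statistics of GI turbulence from the equation and its random initial condition. The fourth moment is fixed by the temporal rotation number of the Lax pair at $\lambda=0$. Noise of any intensity makes the spatial Lyapunov exponent positive, and this forces the temporal growth rate to be the unique solution of a linear elliptic problem. The resulting formula holds for all $\mu$, $L_c$ and $\nu$. It yields explicit laws for the growth of the kurtosis and for the spectral shift. It also shows that Rayleigh statistics fail for the unstable plane waves with $0<\nu<1/2$.

Several questions remain. The theorems concern time averages and do not describe the approach to the steady state. Theorem \ref{T2} comes without a rate, so at moderate $\delta$ one has to use the general formula \eqref{formula}. Finally, the full intensity distribution, and with it the probability of exceeding a given rogue wave threshold, has not been determined here.

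\appendix
\section{Appendix: Estimates at large spectral parameter}

We prove Lemma \ref{L2}. Constants are uniform over the controlled family, except in Step 2. Estimates stated on $A_R$ also hold on any fixed enlargement of it. At this stage $K$ is not known to be bounded, so we keep track of it.

\emph{Step 1: diagonalization.} The ratio $y=\psi_2/\psi_1$ satisfies
\[
y_x=i(2z-\rho)y-\lambda u^*-\lambda uy^2 .
\]
This equation has a formal solution $y=\sum_{n\ge0}y_n\lambda^{-2n-1}$, where the $y_n$ are differential polynomials and $y_0=u^*/(2i)$. Put $y^\sharp(\lambda)=y(\lambda^*)^*$ and
\[
\psi=G\hat\psi,\qquad G=(1+yy^\sharp)^{-1/2}\begin{pmatrix}1&-y^\sharp\\y&1\end{pmatrix}.
\]
Then $\hat\psi_x=-i\mathcal P\sigma_3\hat\psi$ with $\mathcal P=z+\sum_{n\ge1}\mathcal P_nz^{-n}$. The $\mathcal P_n$ are real, because $G$ is unitary for real $\lambda$.

The off-diagonal part $X$ of the transformed time matrix satisfies $X_x=-i\mathcal P[\sigma_3,X]$, so it vanishes order by order. The diagonal part $-i\mathcal Q\sigma_3$ satisfies $\mathcal Q_x=\mathcal P_t$. The coefficients of the nonnegative powers of $z$ in $\mathcal Q$ therefore have their values at $u=0$, and $\mathcal Q=2z^2+O(1/z)$.

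Given $N\ge3$, truncate these series at a sufficiently high order. Let $Y=1+\sum|\partial_x^nu|^2$, summed over the derivatives that occur. Multiply $y$ by a smooth cutoff in $Y$ which equals $1$ for $Y\le|z|^\varepsilon$ and $0$ for $Y\ge2|z|^\varepsilon$. Choose $\varepsilon$ so small that, for large $|z|$, we have $|y|\le1/2$ and $\eta\im\mathcal P\ge0$ on the support of the cutoff. Where $Y>|z|^\varepsilon$, every power of $|z|$ is bounded by a power of $Y$. Hence
\begin{equation}\label{diag}
\hat\psi_x=(-i\mathcal P\sigma_3+E)\hat\psi,\qquad\|E\|+\big(\sgn(\eta)\im\mathcal P\big)_-\le|z|^{-N}\mathcal Y,
\end{equation}
where $\mathcal Y$ is a polynomial in finitely many $|\partial_x^nu|$.

Let $P$ and $\overline{\mathcal Y}$ be the spatial means of $\mathcal P$ and $\mathcal Y$ at $t=0$. The matrices $G^{\pm1}$ are bounded. For $z<0$, $G$ lies in $SU(1,1)$ and has positive diagonal, so it does not change rotation numbers. Thus
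\begin{equation}\label{upper}
h\le\sgn(\eta)\im P+2\overline{\mathcal Y}|z|^{-N},\qquad|p(\xi)-P(\xi)|\le2\overline{\mathcal Y}|\xi|^{-N}.
\end{equation}
For $|z|\ge R_0$, the quotient $\im P/\eta$ is close to $1$ and has bounded derivatives.

\emph{Step 2: a single solution.} For a fixed regular solution and large $|z|$, the cutoff is inactive and the errors are uniform in $x$ and $t$. If $\eta\ge|z|^{1-N}$, Eq.~\eqref{diag} preserves and expands the cone $|\hat\psi_1|\ge|\hat\psi_2|$, which therefore contains the growing Floquet solution. If $|\eta|\le|z|^{1-N}$, we bound the growth rates by the Hermitian parts of the two matrices. In both cases, with constants that depend on the solution,
\begin{equation}\label{single}
h=|\im P|+O(|z|^{1-N}),\qquad H=4\xi|\eta|+O(|z|^{-1}),\qquad\omega=2\xi^2+O(|\xi|^{-1}).
\end{equation}
Below, \eqref{single} is used only to discard terms at infinity.

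\emph{Step 3: uniform approximation of $h$.} The function $d=\im P-h$ is superharmonic for $\eta>0$, $|z|>R_0$. By \eqref{upper}, $d\ge-C|z|^{-N}$. Put $I(r)=\int_0^\pi d(re^{i\theta})\sin\theta\,d\theta$. Integrating $\Delta d\le0$ against $\sin\theta$, as in Carleman's formula, gives
\[
\big(r^{-1}(rI)'\big)'\le-r^{-2}\big(d(r)+d(-r)\big)\le Cr^{-N-2}.
\]
So $rI-C'r^{1-N}$ is a concave function of $r^2$. It tends to zero by \eqref{single}, and is therefore nonpositive. Hence $\int_0^\pi|d|\sin\theta\,d\theta\le Cr^{-N}$. Since $|d|\le Cr$, it follows that $\int_0^\pi|d|\,d\theta\le Cr^{(1-N)/2}$. For large $N$ this proves \eqref{farh}.

Call a quantity \emph{negligible} if, for any prescribed $n$, it is $O(KR^{-n})$ once $N$ is large enough. The Laplacian of $F=h-|\im P|$ has total mass $O(R)$ on $A_R$. Mollification at scale $s$ gives $\|\nabla F\|_{L^1}\le CsR+Cs^{-1}\|F\|_{L^1}$. Thus $F$ is negligible in $W^{1,1}(A_R)$.

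\emph{Step 4: uniform approximation of $H$.} Put $\Gamma=\sgn(\eta)H-4\xi\eta$, which is odd in $\eta$. For an odd test function $\chi$ supported in $A_R$, insert $\varphi=\chi/\im P$ into \eqref{weak}, and replace $h$ by $|\im P|$. Step 3 and \eqref{bound} give
\begin{equation}\label{almost}
\Big|\int\Gamma\,\Delta\chi\Big|\le C_nKR^{-n}\|\chi\|_{C^3}\qquad\text{for every }n .
\end{equation}
For even $\chi$ the integral is zero.

Let $\zeta_s$ be a radial mollifier of radius $s$, and put $\tilde\Gamma=\Gamma*\zeta_{R/8}$. Then $\tilde\Gamma(z)=\int\Gamma\,\Delta\chi_z$, where $\chi_z$ is the odd part of the logarithmic potential of $\zeta_{R/8}(\cdot-z)$. This function vanishes at the origin and at infinity, and its derivatives of order $l\ge1$ are $O(R^{-l})$. Split it by a dyadic partition of unity. The central piece contributes $O(K/R)$ by \eqref{bound}. The other pieces contribute $O(K/R)$ in total by \eqref{almost}. The remainder at infinity vanishes by \eqref{single}. The same argument applies after differentiation in $z$, so
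\begin{equation}\label{smooth}
|\nabla^l\tilde\Gamma|\le C_lKR^{-1-l}\qquad\text{on }A_R .
\end{equation}

We claim that $\Gamma-\tilde\Gamma$ is negligible in $L^1(A_R)$. Let $s$ be a large negative power of $R$. The difference $\zeta_s-\zeta_{R/8}$ is the Laplacian of a compactly supported function whose $C^3$ norm is at most a power of $R$. By \eqref{almost}, $\Gamma*\zeta_s-\tilde\Gamma$ is negligible.

Next, \eqref{polar} applied to $H/K$ shows that $\|hH\|_{W^{1,2}(A_R)}\le CKR^C$. Outside the strip $|\eta|<s^{1/3}$, the function $\sgn(\eta)H$ differs negligibly from $hH/\im P$. The gradient of the latter has $L^1$ norm at most $CKR^Cs^{-2/3}$ there. Inside the strip we use \eqref{bound}. Altogether $\|\Gamma-\Gamma*\zeta_s\|_{L^1(A_R)}\le CKR^Cs^{1/3}$, with an absolute exponent, which proves the claim. Since $|\Gamma|\le CKR^2$, we obtain from \eqref{smooth}
\begin{equation}\label{HK}
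\int_{A_R}\Gamma^2\le CK^2 .
\end{equation}

\emph{Step 5: uniform approximation of $\omega$.} On $A_R$ put $c=(4\xi\eta+\tilde\Gamma)/\im P$. This function is smooth, with $\|c\|_{C^2}\le CKR$, and $H-ch$ is negligible in $L^1(A_R)$. Test \eqref{kato} with a cutoff of thickness $s$ around $[-2R,-R]$. By the $W^{1,2}$ bound for $h$,
\[
\int_{-2R}^{-R}|d\omega-c\,dp|\le Cs^{-2}\|H-ch\|_{L^1}+CKR^Cs^{1/2}.
\]
This is negligible when $s$ is a large negative power of $R$. By \eqref{upper} and integration by parts, $\int c\,dp$ over any subinterval differs negligibly from $\int cP'\,d\xi$. On the axis, \eqref{smooth} gives
\[
cP'=4\xi+\partial_\eta\tilde\Gamma=4\xi+O(KR^{-2}).
\]
Hence the oscillation of $\omega-2\xi^2$ on $[-2R,-R]$ is at most $CK/R$. Summing over dyadic intervals and using \eqref{single}, we get
\begin{equation}\label{omK}
|\omega(-R)-2R^2|\le CK/R .
\end{equation}

\emph{Step 6: the bound on $K$.} By \eqref{kato} with $c=0$ and \eqref{bound}, the variation of $\omega$ on $[-R_0,0]$ is at most $CK$. So $|\omega(0)|\le CK$. Eq.~\eqref{key} and H\"older's inequality give
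\[
\langle\rho^2\rangle\le CK\le C\big(1+\langle\rho^2\rangle^{3/4}\big).
\]
Thus $\langle\rho^2\rangle$ and $K$ are uniformly bounded, and \eqref{HK} and \eqref{omK} become \eqref{far}. \qed

\end{document}
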